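# Self-Affine Time Series and Logarithmic Phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fractal dimension $D$ of a self-affine series is commonly deduced from its spectral or Hurst exponent, through $\beta=5-2D$ or $D=2-H$. For the Hausdorff dimension these relations are known in special models and are false in general. It is proved here that a single parameter restores them. The phase $\mu\ln\omega$ is added to the mode of frequency $\omega$, which leaves the power spectrum unchanged. For almost every $\mu$ one then has $D=2-H$, for every uniformly rough function and for every nonzero self-similar process with stationary increments and a moment of order above $1/H$. Multifractal cartoons of price series obey $D=2-H_1$. The exceptional values of $\mu$ can form a dense $G_\delta$ set.

## 1 Introduction

A relation between scaling exponents deserves to be called universal only if it does not depend on the model. For time series the best known candidates are

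$$\beta=5-2D,\qquad D=2-H. \tag{1}$$

They link the power spectrum exponent $\beta$, the roughness exponent $H$ and the dimension $D$ of the graph. Ausloos [1] compares these exponents for exchange rates and for mathematical series, and warns that the passage from roughness to dimension often lacks a proof. Below, $D(y)$ is the Hausdorff dimension of the graph of $y$ over $[0,1]$.

The test case in [1] is the Weierstrass–Mandelbrot function, with frequencies $\gamma^n$. Berry and Lewis [2] studied it with phases proportional to $n$, and Hunt [3] proved Eq. (1) for independent random phases. Deterministic Weierstrass series with integer $\gamma$ were treated in [4–7]. Liu [8] has recently covered every real $\gamma>1$ and every analytic generator, and reports a proof by Iuzhakov for cosines with arbitrary phases. These theorems use the particular form of the series. Other results need an affine functional equation [9], a bound on the probability of small increments [10], or the addition of an independent random signal [11].

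Some restriction is unavoidable. A function can have oscillation of exact order $r^H$ on every interval of length $r$ and still have $D<2-H$ [12,13]. The phases matter, although the spectrum does not see them. It is therefore natural to ask how much they must be changed before Eq. (1) holds. The surrogate data method [14] redraws all of them, which destroys the local structure of the signal.

It is shown here that one analytic parameter suffices, and that it can be taken arbitrarily small. The phases of Berry and Lewis make sense for any signal once they are written as $\mu\ln\omega$. Theorem 1 gives the predicted lower bound on $D$ for almost every $\mu$, for any signal whose magnifications do not degenerate. No lacunarity, functional equation or independence is assumed. To my knowledge this was not known even for the counterexamples of [12,13].

Each time $t$ is viewed as a curve in the variable $\mu$. The usual transversality method [15] does not apply, since two such curves may touch to high order. It is replaced by Zahl's estimate for families of curves [16]. The use of such estimates in projection problems comes from [17]; see also [18]. The study of a set through the statistics of its magnifications is due to Furstenberg [19].

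The notions are introduced in Sect. 2. The theorem, its proof and three applications are in Sect. 3. Appendix A adapts Zahl's estimate, and Appendix B deals with exceptional phases.

## 2 Phases, amplitudes and spectra

### 2.1 Coherence

Fix $0<\alpha\le\alpha'<1$. A *signal* is a function $v:\mathbb R\to\mathbb R$ for which

$$\|v\|=\sup_{x\ne x'}\frac{|v(x)-v(x')|}{|x-x'|^{\alpha}\,(1+|x|+|x'|)^{\alpha'-\alpha}}<\infty .$$

An $\alpha$-Hölder record on $[0,1]$ becomes a signal when extended by constants.

Let $F$ be holomorphic in the upper half-plane, with real part the Poisson integral of $v$. Then

$$F'(\zeta)=\frac1{\pi i}\int\frac{v(u)-v(\operatorname{Re}\zeta)}{(u-\zeta)^2}\,du .$$

This formula and its derivative give, for $l=1,2$,

$$|F^{(l)}(x+i\eta)|\le C\|v\|\,\eta^{\alpha-l}(1+|x|+\eta)^{\alpha'-\alpha}. \tag{2}$$

Define

$$\Phi_v(s,t;\mu)=\frac{1}{i\,\Gamma(1-i\mu)}\int_0^\infty\big[F'(t+i\eta)-F'(s+i\eta)\big]\,\eta^{-i\mu}\,d\eta , \tag{3}$$

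and, for real $\mu$,

$$v_\mu(t)=v(0)+\operatorname{Re}\Phi_v(0,t;\mu).$$

One has $v_0=v$. For a single mode $F=e^{i(\omega\zeta+\phi)}$, so that up to an additive constant

$$\cos(\omega t+\phi)\ \longmapsto\ \cos(\omega t+\phi+\mu\ln\omega). \tag{4}$$

Three properties will be used.

**(P1)** For $s,t\in[-1,1]$, Eq. (2) bounds the integrand of Eq. (3) by
$$C\|v\|\min(\eta^{\alpha-1},\eta^{\alpha'-2})\,\eta^{\operatorname{Im}\mu}.$$
Hence $\Phi_v$ is holomorphic in the strip $\Sigma=\{|\operatorname{Im}\mu|<\min(\alpha,1-\alpha')\}$, and is bounded by $C\|v\|$ on each compact subset. By dominated convergence it is continuous in $(s,t,v)$, when $\|v\|$ stays bounded and $v$ converges locally uniformly.

**(P2)** If $v(x)=y(t+rx)$, a change of variables gives $\Phi_y(t+rx,t;\mu)=r^{-i\mu}\Phi_v(x,0;\mu)$. In particular

$$\operatorname{osc}_{[t-r,t+r]}\,y_\mu\le C\,\|y(t+r\,\cdot)\| , \tag{5}$$

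with $C$ locally bounded in $\mu$.

**(P3)** If $x\neq0$ and $\Phi_v(x,0;\cdot)\equiv0$, then $v$ has period $|x|$. Indeed, the integral in Eq. (3) is a Fourier transform in $\ln\eta$, so $F'(x+i\eta)=F'(i\eta)$ for all $\eta$. Thus $F(\zeta+x)-F(\zeta)$ is constant, and so is $v(u+x)-v(u)$. The last constant is zero because $v$ grows sublinearly.

### 2.2 Roughness

The amplitude of a signal $y$ at time $t$ and scale $j\ge0$, and its normalized magnification, are

$$A_j(t)=\max_{|x|\le1}|y(t+2^{-j}x)-y(t)|,\qquad y_{t,j}(x)=\frac{y(t+2^{-j}x)-y(t)}{A_j(t)} .$$

The scale $j$ is *$R$-regular* at $t$ if $A_j(t)>0$ and $\|y_{t,j}\|\le R$. The signal is called *self-affine at $t$ with exponent $h$* if

- **(a)** $A_j(t)\ge 2^{-jh-o(j)}$;
- **(b)** the upper density of the scales that are not $R$-regular at $t$ tends to $0$ as $R\to\infty$.

Condition (b) only asks that the magnifications stay in a compact set most of the time. They need not repeat, nor have any prescribed law.

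### 2.3 Persistence

The exponent $\beta$ is understood in the integrated sense: the power carried by frequencies above $\omega$ is of order $\omega^{1-\beta}$. By Eq. (4), the map $y\mapsto y_\mu$ preserves the modulus of every nonconstant Fourier mode of a periodic signal. It likewise preserves the spectral measure of a process with stationary increments and finite variance. So $\beta$ does not depend on $\mu$.

## 3 Dimension and Power Law Exponents

### 3.1 Fractal Dimension for Almost Every Phase

**Theorem 1.** *Let $y$ be a signal, $m$ a Borel probability measure on $[0,1]$, $0<h<1$ and $0<d\le1$. Suppose that, for $m$-almost every $t$, the signal is self-affine at $t$ with exponent $h$ and $m([t-r,t+r])\le r^{d-o(1)}$ as $r\to0$. Put*

$$D_*=\min(d+1-h,\ d/h).$$

*Then $D(y_\mu)\ge D_*$ for Lebesgue almost every $\mu$. More precisely, for every $\varepsilon>0$ and every bounded interval $J$, the set $\{\mu\in J: D(y_\mu)<D_*-\varepsilon\}$ has Hausdorff dimension less than one.*

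The second assertion implies the first. Its proof takes the next two subsections.

### 3.2 Order of Contact and Counting of Scales

Given $R\ge1$, fix an integer $L$ with $2^{L\alpha}\ge4R$. Call a scale $j$ *good* at $t$ if $j\ge L$ and both $j$ and $j-L$ are $R$-regular at $t$. Otherwise call it *bad*. Two times $s,t$ are *at scale $j$* if $2^{-j-1}<|s-t|\le2^{-j}$.

**Lemma 1.** *Given $R$ and a bounded interval $J$, there are $k\ge1$, $c>0$ and $j_0$ with the following property. If $s,t$ are at a scale $j\ge j_0$ which is good at $t$, then for all $\mu\in J$*

$$\max_{0\le l\le 2k+1}\big|\partial_\mu^l\,(y_\mu(t)-y_\mu(s))\big|\ge c\,j^{-k}A_j(t).$$

*Proof.* Regularity of the scale $j-L$ gives $A_j\le 2R\,2^{-L\alpha}A_{j-L}\le A_{j-L}/2$. Hence $y_{t,j}$ belongs to

$$\mathcal K=\Big\{v:\ v(0)=0,\ \|v\|\le R,\ \max_{[-1,1]}|v|=1,\ \max_{[-2^L,2^L]}|v|\ge2\Big\}.$$

This set is compact for locally uniform convergence. None of its members has a period at most $1$, since the two maxima differ.

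By (P1) and (P3), the functions $B(\mu)=\Phi_v(x,0;\mu)$, with $v\in\mathcal K$ and $\frac12\le|x|\le1$, form a compact family of holomorphic functions on $\Sigma$ which does not contain $0$. Each has a nonzero derivative of some order at each point, and this is an open condition. By compactness there are $k\ge1$ and $c_1>0$ such that

$$\max_{l\le k}|B^{(l)}(\mu)|\ge c_1$$

for all these $B$ and all $\mu\in\bar J$. The derivatives of order at most $2k+1$ are also uniformly bounded there.

Put $\lambda=j\ln2$. By (P2), for one such $B$,

$$y_\mu(t)-y_\mu(s)=A_j(t)\operatorname{Re}\big[e^{i\lambda\mu}B(\mu)\big].$$

Fix $\mu_0\in J$ and write $\mu=\mu_0+\xi/\lambda$. The bracket becomes $e^{i\xi}g(\xi)$, where $g(\xi)=e^{i\lambda\mu_0}B(\mu_0+\xi/\lambda)$. Let $T$ be the Taylor polynomial of $g$ at $0$ of degree $k$. Its largest coefficient has modulus at least $c_2\lambda^{-k}$. The derivatives of $g-T$ at $0$, up to order $2k+1$, are $O(\lambda^{-k-1})$.

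Consider the real-linear map sending a complex polynomial $T$ of degree at most $k$ to the derivatives of orders $0,\dots,2k+1$ of $u=\operatorname{Re}(e^{i\xi}T)$ at $0$. It is injective. Indeed $(\partial_\xi^2+1)^{k+1}u=0$, so zero data force $u\equiv0$, and then $T=0$.

Hence one of these derivatives of $\operatorname{Re}(e^{i\xi}g)$ has modulus at least $c_3\lambda^{-k}-C\lambda^{-k-1}$. Since $\partial_\mu=\lambda\partial_\xi$, the lemma follows for large $j$. ∎

Lemma 1 says nothing about bad scales. The next lemma shows that they can hide only a few times.

**Lemma 2.** *Let $S\subset[0,1]$, $M\ge1$ and $0<\kappa<\frac12$. Suppose that each $t\in S$ has at most $\kappa M$ bad scales below $M$. Suppose also that whenever $s,t\in S$ are at a scale $j<M$, this scale is bad at $t$. Then $S$ is covered by at most $2^{\sigma M}$ intervals of length $2^{-M}$, where*

$$\sigma=\kappa-\kappa\log_2\kappa-(1-\kappa)\log_2(1-\kappa).$$

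*Proof.* Group the points according to their set of bad scales below $M$. There are at most $2^{(\sigma-\kappa)M}$ groups. Cover one group by intervals of length $2^{-j}$, successively for $j=0,\dots,M$.

If $j$ is bad for the group, halve each interval. If it is good, the points of the group in any one interval are at mutual distances at most $2^{-j-1}$, so one interval of half the length contains them. The number of intervals doubles at most $\kappa M$ times. ∎

The last ingredient is derived from [16] in Appendix A. Let $\mathcal P$ be the set of real polynomials of degree at most $N$ whose coefficients are bounded by a fixed constant. Distances in $\mathcal P$ are measured by the largest coefficient.

**Lemma 3.** *Fix $\mathcal P$ and $\varepsilon>0$. For all small $\delta$ the following holds. Let $\nu$ be a finite measure on $\mathcal P$ which gives mass at most $\Lambda\rho$ to each ball of radius $\rho\ge\delta$. Then the pairs $(P,x)\in\mathcal P\times[0,1]$ for which*

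$$\nu\{Q:\ |Q(x)-P(x)|\le\delta\}>\delta^{1-\varepsilon}\Lambda$$

*have $\nu\times\mathrm{Leb}$ measure at most $\delta^{\varepsilon/(2N)}\nu(\mathcal P)$.*

### 3.3 Proof of Theorem 1

**Choice of constants.** Fix $J$ and $0<\varepsilon<1$. Take $\kappa$ so small that

$$(\sigma+\kappa)/h+3\kappa/h^2<\varepsilon .$$

By (b) there is an $R$ such that, on a set of positive $m$-measure, the scales that are not $R$-regular have upper density below $\kappa/3$. The bad scales then have upper density below $2\kappa/3$. So there are $j_1$ and a compact set $E$, with $m(E)>0$, such that for $t\in E$ and $j\ge j_1$:

- $A_j(t)\ge2^{-j(h+\kappa)}$;
- $m([t-2^{-j},t+2^{-j}])\le2^{-j(d-\kappa)}$;
- at most $\kappa j$ scales below $j$ are bad at $t$.

Take $k$ from Lemma 1, and put $K=2k+1$ and $\theta=\kappa/K$. Choose $N\ge K$ with $\theta(N+1)\ge2$. From now on $n$ is large, $r=2^{-n}$ and $\ell=r^\theta$.

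**Polynomial curves.** By (P1), $\mu\mapsto y_\mu(t)$ extends holomorphically to $\Sigma$, with local bounds uniform in $t\in[0,1]$. In particular it is Lipschitz on $J$, with a constant $C_0$ independent of $t$.

Cover $J$ by $O(1/\ell)$ intervals $[\mu_0,\mu_0+\ell]$ with $\mu_0\in J$, and fix one of them. Let $P_t$ be the Taylor polynomial of degree $N$ of $x\mapsto y_{\mu_0+\ell x}(t)$ at $0$. By Cauchy's estimates, $P_t$ lies in a fixed set $\mathcal P$, and

$$|P_t(x)-y_{\mu_0+\ell x}(t)|\le C\ell^{N+1}\le r\qquad(0\le x\le1). \tag{6}$$

Let $I$ be a dyadic interval of length $r$ together with its two neighbours. Let $\nu$ be the image of $m|_{E\cap I}$ under $t\mapsto P_t$.

**Non-concentration.** The claim is that every ball of radius $\rho\ge r$ satisfies

$$\nu(\text{ball})\le r^{-\varepsilon}\min(r^d,\rho^{d/h}). \tag{7}$$

The first bound follows from $m(E\cap I)\le3r^{d-\kappa}$. For the second, assume $\rho\le1$. Let $S$ be the set of $t\in E\cap I$ with $P_t$ in the ball. Define the integer $M$ by

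$$2^{-(M+1)(h+\kappa)}<\rho\,r^{-2\kappa}\le2^{-M(h+\kappa)} ,$$

and note that $M\le n/h$.

Suppose first that $M\ge n$. Let $s,t\in S$ be at a scale $j<M$. Then $j\ge n-2$, since both points lie in $I$. If $j$ were good at $t$, Lemma 1 would give

$$2\rho\ge|P_s-P_t|\ge c\,\ell^K j^{-k}2^{-j(h+\kappa)}\ge c'\,n^{-k}r^{-\kappa}\rho ,$$

which is false for large $n$. So Lemma 2 applies, and $m(S)\le2^{\sigma M}2^{-M(d-\kappa)}$.

If $M<n$, use $m(S)\le 3r^{d-\kappa}$ instead. In both cases

$$m(S)\le3\,r^{-(\sigma+\kappa)/h}\,2^{-Md}.$$

Since $r\le\rho\le1$, the definition of $M$ gives $2^{-M}\le2\rho^{1/h}r^{-3\kappa/h^2}$. Eq. (7) now follows from the choice of $\kappa$.

**Mass of small squares.** For $\rho\ge r$ one has

$$\min(r^d,\rho^{d/h})\le r^{D_*-1}\rho .$$

If $d\ge h$, this follows by taking the geometric mean with weights $1-h/d$ and $h/d$. If $d<h$, it follows from $\rho^{d/h-1}\le r^{d/h-1}$. Lemma 3 therefore applies with $\Lambda=r^{D_*-1-\varepsilon}$.

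Put

$$W_n^a(t,\mu)=m\{s\in E:\ |s-t|\le r,\ |y_\mu(s)-y_\mu(t)|\le ar\}.$$

Take $a=2C_0+1$ and $\delta=(a+2)r$, and use Eq. (6). Summing over the intervals $I$ and over the intervals covering $J$ gives

$$(m\times\mathrm{Leb})\{(t,\mu)\in E\times J:\ W^a_n(t,\mu)>r^{D_*-3\varepsilon}\}\le Cr^{\varepsilon/(2N)}. \tag{8}$$

**Exceptional parameters.** Let $U_n$ be the set of $\mu\in J$ for which

$$m\{t\in E:\ W^1_n(t,\mu)>r^{D_*-3\varepsilon}\}>n^{-2}.$$

If $\mu'\in J$ and $|\mu'-\mu|\le r$, then $W_n^a(t,\mu')\ge W_n^1(t,\mu)$. By Eq. (8), the $r$-neighbourhood of $U_n$ in $J$ thus has length at most $Cn^2r^{\varepsilon/(2N)}$. So $U_n$ is covered by $Cn^2r^{\varepsilon/(2N)-1}$ intervals of length $r$, and $\limsup U_n$ has dimension at most $1-\varepsilon/(2N)$.

Let $\mu\in J$ lie outside $\limsup U_n$. By the Borel–Cantelli lemma, for $m$-almost every $t\in E$ one has $W_n^1(t,\mu)\le r^{D_*-3\varepsilon}$ for all large $n$. The mass distribution principle, applied to the lift of $m|_E$ to the graph, gives $D(y_\mu)\ge D_*-3\varepsilon$. Since $\varepsilon$ is arbitrary, the theorem is proved. ∎

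### 3.4 Spectral Density and Hurst Exponent

Call $y$ *uniformly rough* with exponent $H\in(0,1)$ if $|y(t)-y(s)|\le C|t-s|^H$ on $\mathbb R$, and its oscillation on every interval of length $r\le1$ is at least $cr^H$. For this class, Przytycki and Urbański [13] proved $D>1$.

The mean square increment of such a function, averaged over lags below $r$, is of order $r^{2H}$. If $y$ is periodic, Parseval's formula then gives $\beta=1+2H$.

**Corollary 1.** *If $y$ is uniformly rough, then $D(y_\mu)=2-H$ for almost every $\mu$. If $y$ is also periodic, then $\beta=5-2D(y_\mu)$ for these $\mu$.*

*Proof.* Take $\alpha=\alpha'=h=H$ and $d=1$, with $m$ Lebesgue measure. All scales are $R$-regular for one fixed $R$, so Theorem 1 gives the lower bound. By Eq. (5), $y_\mu$ is $H$-Hölder, which gives the upper bound. ∎

Stochastic series such as Brownian motion are not uniformly rough. They are covered because (b) tolerates bad scales.

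**Corollary 2.** *Let $y$ be a continuous $H$-self-similar process on $\mathbb R$ with stationary increments, where $0<H<1$. Suppose that $\mathbb E|y(1)|^p<\infty$ for some $p>1/H$. Then almost surely either $y\equiv0$, or $D(y_\mu)=2-H$ for almost every $\mu$.*

When the variance is finite, the increments have the covariance of fractional Brownian motion. Then $\beta=1+2H$, and both relations in Eq. (1) hold.

*Proof.* Take $0<\alpha<H-1/p$ and $H<\alpha'<1$. By Kolmogorov's criterion and scaling, the $\alpha$-Hölder constant of $y$ on $[-2^i,2^i]$ has mean $C2^{i(H-\alpha)}$. Hence

$$\mathbb E\|y\|\le C\sum_{i\ge0}2^{i(H-\alpha')}<\infty .$$

By Eq. (5), the graph of $y_\mu$ is covered by at most $C_\mu\big(r^{-1}+r^{-1}\sum_t\|y(t+r\,\cdot)\|\big)$ squares of side $r=2^{-n}$, where $t$ runs over the grid of step $r$ in $[0,1]$. The expression in parentheses has mean $O(r^{H-2})$. The Borel–Cantelli lemma gives $D(y_\mu)\le2-H$ for all $\mu$.

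Now fix $t$. The functions $2^{jH}\big(y(t+2^{-j}\,\cdot)-y(t)\big)$ form a stationary sequence in $j$. The events $\{A_j(t)=0\}$, $j\in\mathbb Z$, are nested and have equal probability. So each coincides almost surely with $\{y\equiv0\}$.

Work on the complement of this event. By Birkhoff's theorem, the scales with

$$2^{jH}A_j(t)\ge1/R,\qquad 2^{jH}\|y(t+2^{-j}\,\cdot)\|\le R$$

have a density. This density increases with $R$, and its conditional mean tends to $1$. It therefore tends to $1$ almost surely, which proves (b).

A sequence with a positive density has gaps $o(j)$, and $A_j$ is monotone in $j$. This proves (a) with $h=H$. By Fubini's theorem, almost surely both conditions hold for almost every $t$. Theorem 1 applies with $d=1$. ∎

### 3.5 Intermittency

For intermittent series the first order exponent $H_1$ replaces $H$. In the notation of [1] the expected relation is $D=3-Hu$, with $Hu=1+H_1$.

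Consider Mandelbrot's multifractal cartoons of price series [20], with equal time steps. Let $w_0,\dots,w_{b-1}$ satisfy $0<|w_i|<1$, $\sum w_i=1$ and $\sum|w_i|>1$. Let $y$ be the continuous function with $y(0)=0$, $y(1)=1$ and

$$y\big((i+x)/b\big)=w_0+\dots+w_{i-1}+w_i\,y(x)\qquad(0\le x\le1),$$

extended by constants. Its mean absolute increment over the $b$-adic intervals of length $b^{-n}$ is $b^{-nH_1}$, where

$$H_1=1-\log_b\sum|w_i| .$$

**Corollary 3.** *For every such cartoon, $D(y_\mu)=2-H_1$ for almost every $\mu$.*

*Proof.* Under $m$, let the base $b$ digits $t_1,t_2,\dots$ of $t$ be independent, with probabilities $p_i=|w_i|/\sum_l|w_l|$. This is the singular measure of [1]. Its local dimension is almost everywhere $d=-\sum p_i\log_bp_i$, and the intermittency exponent is $C_1=1-d$. Put

$$h=-\sum p_i\log_b|w_i|=H_1-C_1 .$$

Then $h<d$, and $D_*=d+1-h=2-H_1$. Take $\alpha=-\log_b\max|w_i|$ and $H_1<\alpha'<1$.

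Let $V_n(t)$ be the sum of the absolute increments of $y$ over the interval of generation $n$ containing $t$ and over its two neighbours. The function $y$ is $\alpha$-Hölder, and is an affine copy of itself on each $b$-adic subinterval of $[0,1]$. So its $\alpha$-Hölder constant within distance $b^{-n}$ of $t$ is at most $CV_n(t)b^{n\alpha}$. It follows that

$$\|y(t+b^{-n}\,\cdot)\|\le C\sum_{i=0}^n b^{-i\alpha'}V_{n-i}(t). \tag{9}$$

Sum Eq. (9) over one point in each interval of generation $n$. The result is at most $Cb^{n(1-H_1)}\sum_i b^{i(H_1-\alpha')}$. With Eq. (5), this gives $D(y_\mu)\le2-H_1$ for every $\mu$.

For the lower bound, let $n$ be the least integer with $b^{-n}\le2^{-j}$. Then $A_j(t)\ge\frac12|w_{t_1}\cdots w_{t_n}|$, so (a) follows from the law of large numbers.

Let $e_n$ be the length of the final run of digits $0$, or of digits $b-1$, in $t_1\dots t_n$. Put $q=\max|w_i|/\min|w_i|$. Then $V_n(t)\le3q^{1+e_n}|w_{t_1}\cdots w_{t_n}|$, and Eq. (9) gives

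$$\|y_{t,j}\|\le C\sum_{i=0}^n\frac{b^{-i\alpha'}\,q^{e_{n-i}}}{|w_{t_{n-i+1}}\cdots w_{t_n}|}.$$

Extend the digits to a two-sided independent sequence, and the sum to all $i\ge0$. This bounds the right side by a stationary sequence in $n$. That sequence is almost surely finite, because $h<\alpha'$ and $e_{n-i}=o(i)$. Birkhoff's theorem gives (b), and Theorem 1 applies. ∎

## 4 Conclusion

The relation between roughness and fractal dimension holds for self-affine signals after almost every logarithmic shift of their phases. A failure of Eq. (1) in the first two classes of Table 1 is thus removed by an arbitrarily small value of $\mu$, with no change in the power spectrum.

**Table 1.** Exponents before and after the phase shift. The entries for $\beta$ assume periodicity in the first row and finite variance in the second.

| Signal | $\beta$ | $D$ at $\mu=0$ | $D$ for almost every $\mu$ |
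|---|---|---|---|
| uniformly rough | $1+2H$ | can be below $2-H$ | $2-H$ |
| self-similar, stationary increments | $1+2H$ | can be below $2-H$ | $2-H$ |
| multifractal cartoon | – | at most $2-H_1$ | $2-H_1$ |

The theorem does not decide any prescribed value of $\mu$. For Weierstrass series that is done by [8], and Appendix B shows that it cannot be done in the present generality. Whether condition (b) can be dropped is left open, as is the extension to multivariate signals.

## Appendix A : families of curves

Zahl's theorem [16, Theorem 1.11 and Example 1.10] reads as follows for polynomials. Fix $\mathcal P$ and $\varepsilon'>0$, and let $\delta$ be small enough. Let $\mathcal F\subset\mathcal P$ have at most $\rho/\delta$ members in each ball of $C^N[0,1]$ of radius $\rho\ge\delta$. If $P^\delta$ is the $\delta$-neighbourhood of the graph of $P$ over $[0,1]$, then

$$\iint\Big(\sum_{P\in\mathcal F}\mathbf 1_{P^\delta}\Big)^{1+1/N}\le\delta^{1-\varepsilon'}\,\#\mathcal F. \tag{10}$$

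Up to a constant factor, Eq. (10) remains true for a list with repetitions having at most $C\rho/\delta$ entries in each ball, and for vertical neighbourhoods of width $C\delta$. To see this, split the list into boundedly many families separated by more than $2\delta$. Apply Eq. (10) at scale $\delta/C$, and use boundedly many vertical translates. The $C^N$ norm may also be replaced by the equivalent coefficient norm.

*Proof of Lemma 3.* Divide coefficient space into nested dyadic cubes of sides $\delta,2\delta,4\delta,\dots$. Put $w=\Lambda\delta/G$, where the integer $G$ is so large that $w$ is below every nonzero mass of a $\delta$-cube. In each $\delta$-cube of mass $u>0$, choose a point of $\mathcal P$ and repeat it $\lceil u/w\rceil\le2u/w$ times.

Order the resulting list so that every dyadic cube occupies consecutive places, and colour it cyclically with $G$ colours. A cube of side $\rho$ has at most $2G\rho/\delta$ entries, hence at most $3\rho/\delta$ of each colour. So Eq. (10) applies to each colour.

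Let $f(x,u)=\nu\{Q:|Q(x)-u|\le2\delta\}$. It is at most $w$ times the number of listed curves passing within $C\delta$ of $(x,u)$. The list has at most $2\nu(\mathcal P)/w$ entries. Hölder's inequality over the colours gives

$$\int_0^1\!\!\int f^{1+1/N}du\,dx\le C\,w^{1+1/N}G^{1/N}\,\delta^{1-\varepsilon'}\,\frac{\nu(\mathcal P)}{w}=C\,\delta^{1-\varepsilon'}(\Lambda\delta)^{1/N}\nu(\mathcal P).$$

Write $Z(P,x)=\nu\{Q:|Q(x)-P(x)|\le\delta\}$. Then $Z(P,x)\le f(x,u)$ whenever $|u-P(x)|\le\delta$. Averaging over these $u$ and integrating,

$$\int_0^1\!\!\int Z^{1/N}d\nu\,dx\le\frac1{2\delta}\int_0^1\!\!\int f^{1+1/N}du\,dx\le C\delta^{-\varepsilon'}(\Lambda\delta)^{1/N}\nu(\mathcal P).$$

Markov's inequality, with $\varepsilon'=\varepsilon/(4N)$, proves the lemma. ∎

## Appendix B : exceptional phases

Let $Y$ be the continuous function on $[0,1]$ with $Y(0)=0$, $Y(1)=1$ and

$$Y\big(\tfrac x4\big)=Y\big(\tfrac{2+x}4\big)=\tfrac12Y(x),\qquad Y\big(\tfrac{1+x}4\big)=\tfrac12Y(1-x),\qquad Y\big(\tfrac{3+x}4\big)=\tfrac12+\tfrac12Y(x).$$

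Extend it evenly with period $2$. It is uniformly rough with $H=\frac12$. Its graph is a carpet on a $4\times2$ grid, with three rectangles in one row and one in the other. The reflection in time does not change the row counts, so the Bedford–McMullen formula [12] gives

$$D(Y)=D_0=\log_2(1+\sqrt3)<\tfrac32 .$$

The same defect occurs for processes. Take $t$ uniform in $[0,2]$ and, independently, $s$ uniform in $[0,T]$. The processes $e^{s/2}\big(Y(t+e^{-s}x)-Y(t)\big)$ have stationary increments and are uniformly Hölder in $x$. Any weak limit as $T\to\infty$ is $\frac12$-self-similar, has bounded marginals, and has nonzero paths.

For large $s$, the graph over a fixed bounded interval lies in two images of the graph of $Y$, under maps from a compact set of invertible affine maps. This property passes to the limit. The limit process therefore has $D\le D_0$, although its covariance is Brownian up to a constant factor.

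Finally, "almost every" cannot be replaced by "all but countably many", nor by genericity in the sense of Baire.

**Proposition 1.** *There is a periodic uniformly rough function $y$, with $H=\frac12$, such that $D(y_\mu)\le D_0$ for all $\mu$ in a dense $G_\delta$ subset of $[-1,1]$.*

*Proof.* Additive constants are ignored. Let $S_\Omega$ be the Fourier multiplier $\chi(\omega/\Omega)$, where $\chi$ is smooth and even, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$. Let $(\mu_i)$ be dense in $[-1,1]$. Set

$$y=\sum_{i\ge1}(S_{\Omega_{i+1}}-S_{\Omega_i})\,Y_{-\mu_i},$$

where the $\Omega_i$ are powers of two, chosen below, with $\Omega_{i+1}/\Omega_i\to\infty$.

By Eq. (5), the functions $Y_\mu$ with $|\mu|\le2$ are uniformly $\frac12$-Hölder. Hence $\sup|(S_{2\Omega}-S_\Omega)Y_\mu|\le C\Omega^{-1/2}$. Bernstein's inequality then shows that $y$ is $\frac12$-Hölder. Moreover

$$y_{\mu_i}=Y+T_i+O(\Omega_{i+1}^{-1/2})$$

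uniformly, where the trigonometric polynomial $T_i$ depends only on $\Omega_1,\dots,\Omega_i$.

The graph of $Y+T_i$ has dimension $D_0$. Cover it by finitely many open discs whose radii satisfy $\sum\rho^{D_0+1/i}<1/i$. Choose $\Omega_{i+1}$ so large that these discs cover the graph of $y_{\mu_i}$. They then cover the graph of $y_\mu$ for all $\mu$ in an open neighbourhood $O_i$ of $\mu_i$. The set $\limsup O_i$ is a dense $G_\delta$ in $[-1,1]$, and $D(y_\mu)\le D_0$ on it.

It remains to prove the lower bound on oscillations. If it fails, there are $t_n$ and $r_n\to0$ such that

$$u_n(x)=r_n^{-1/2}\big(y(t_n+r_nx)-y(t_n)\big)\to0$$

locally uniformly. Along a subsequence, the corresponding magnifications $v_n$ of $Y$ converge to a uniformly rough function $v$. Both sequences are bounded by $C|x|^{1/2}$, so they also converge as tempered distributions.

Along a further subsequence there are indices $i(n)$ and a constant $\Omega$ with $r_n\Omega_{i(n)}\le\Omega$ and $r_n\Omega_{i(n)+1}\to\infty$. For $2\Omega<|\omega|<r_n\Omega_{i(n)+1}$,

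$$\hat u_n(\omega)=\hat v_n(\omega)\exp\big(-i\mu_{i(n)}\operatorname{sgn}(\omega)\ln(|\omega|/r_n)\big).$$

Along a last subsequence, the exponential factors converge smoothly on compact subsets of $\{\omega\ne0\}$ to a function of modulus one. Hence $\hat v$ vanishes for $|\omega|>2\Omega$, and $v$ is smooth. This contradicts its roughness. ∎
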